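\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tri}{\operatorname{tri}}

\begin{document}

\title{A Sharp Threshold for Discrete Tomography:\\
Counting the Line Sums that Determine an Image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Discrete tomography rests on the idea that an image with few grey values
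can be recovered from fewer measurements than an arbitrary image. We
determine how many fewer, for images with independent pixels. If the
pixels of an $n\times n$ image are drawn from a distribution of entropy
$H$ on a finite set of integers, then $(3+o(1))Hn^2/\log n$ line sums are
necessary and sufficient for exact reconstruction. The bound is attained
by the projections along an explicit set of lattice directions, with an
algorithm that runs in polynomial time. In particular, almost every binary
image is determined by $(3+o(1))n^2/\log_2 n$ line sums, whereas linear
algebra needs $n^2$ and the linear programming relaxation needs at least
$(\frac12-o(1))n^2$. We find the threshold in every dimension and under
every polynomial bound on the number of directions.
\end{abstract}

\section{Introduction}

Discrete tomography (DT) studies images on a lattice that are observed
only through their sums along lattice lines. The motivating example is a
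crystal, each of whose sites is either occupied or empty
\cite{HermanKuba}. The guiding idea of the subject is that knowledge of
the few possible values should make up for a shortage of measurements.

For images with values in a ring, the theory is well developed. Katz
\cite{Katz} determined when a set of directions fixes every real image in
a rectangle. Hajdu and Tijdeman \cite{HajduTijdeman} described the images
with vanishing line sums. Stolk and Batenburg \cite{StolkBatenburg}
identified the line sum map with a sum of quotient maps of a group ring,
and described its kernel and cokernel on finite convex domains. Linear
theory by itself offers no savings, however: a real $n\times n$ image
cannot be determined by fewer than $n^2$ line sums.

For binary images much less is known. Reconstruction is NP-hard for three
or more directions \cite{GGP}. Large savings have been proved for convex
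sets \cite{GardnerGritzmann}, for sets with few points \cite{Alpers} and
for sparse random images \cite{PetraSchnorr}, and observed numerically for
piecewise constant images \cite{Gouillart}. Each of these classes is a
vanishing fraction of all images. There are also sets of four directions
that determine every binary image in a given grid
\cite{Hajdu,BDP,DulioPagani}, but they use on the order of $n^2$ line
sums. When the directions are fixed and the grid grows, typical line sums
have exponentially many solutions; see Keevash and Lim \cite{KeevashLim}
for a precise count. As far as we know, it has been open whether $o(n^2)$
line sums can determine most binary images, with any amount of
computation.

In this paper we find the exact asymptotic answer. Almost all binary
$n\times n$ images are determined by
\[ (3+o(1))\,\frac{n^2}{\log_2 n} \]
line sums, and can be reconstructed from them in polynomial time. No
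smaller constant will do, even if the lines are chosen one at a time in
the light of earlier answers. The same holds for any distribution of
colours on a finite set of integers, with its entropy as a factor. In
dimension $m$ the constant $3$ becomes $2(m+1)/m$.

The closest relative of this result is the coin weighing problem, in which
one may measure the sum over an \emph{arbitrary} set of pixels. Our lower
bound is the counting argument of Erd\H{o}s and R\'enyi
\cite{ErdosRenyi}, combined with the scarcity of long lattice lines; a
similar count is used in \cite{AlpersLarman}. Optimal weighing designs go
back to Lindstr\"om \cite{Lindstrom} and to Cantor and Mills
\cite{CantorMills}. Recent efficient designs \cite{HKM,Tan} use
\emph{spatial coupling}, a technique from coding theory \cite{KRU} and
compressed sensing \cite{DJM} in which a solved region spreads through the
signal. From that literature we take the idea of a moving front, the
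scalar recursion that tracks the error, and the use of the identity of
Guo, Shamai and Verd\'u \cite{GSV} to locate the threshold. Working
inwards from the boundary is also familiar in DT; see \cite{CPT}.

These designs are not available in tomography, where the only freedom is
the choice of directions. The measured sets are then rigid families of
parallel lines, full of short cycles and subject to many dependencies
\cite{StolkBatenburg}. Our proof has three ingredients that deal with this.
The curvature of a parabolic front provides the coupling. Congruence
conditions on the directions provide exact independence. A Fourier filter
controls the correlations that remain.

Section \ref{sec:def} states the problems and the main theorem, and
explains the constant $3$ in an example. Section \ref{sec:lower} proves
the lower bound. Section \ref{sec:dir} constructs the directions, and
Section \ref{sec:front} describes how they meet the front. The filter is
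built in Section \ref{sec:flat}. Sections \ref{sec:est} and
\ref{sec:exact} give the algorithm and its analysis. Section
\ref{sec:unique} draws consequences for uniqueness and additivity. Tools
from number theory and probability are gathered in the Appendix.

\section{Definitions and problems}\label{sec:def}

We use the terminology of \cite{StolkBatenburg}. Fix a dimension
$m\ge2$ and let $A=\{0,\ldots,n-1\}^m$. Fix a finite set $K\subset\Z$ of
\emph{colours}. A \emph{table} is a function $f:A\to K$. A
\emph{direction} is a primitive vector $d\in\Z^m$, and a \emph{line} in
direction $d$ is a set $q+\Z d$ with $q\in\Z^m$. Its \emph{line sum} is the
sum of $f$ over its points in $A$.

For a finite set $D$ of directions, let $N(A,D)$ be the number of lines
that have a direction in $D$ and meet $A$. Such a line contains exactly one
point $q\in A$ with $q-d\notin A$, so
\begin{equation}\label{eq:lines}
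N(A,D)\le n^{m-1}\sum_{d\in D}\|d\|_1 .
\end{equation}
We measure the cost of $D$ by $N(A,D)$. The number of directions alone is
not a useful measure, since one very long direction puts every point of $A$
on a line of its own.

Let $\mu$ be a probability distribution on $K$ with entropy $H>0$. In a
\emph{random table}, the colours are independent with distribution $\mu$.
Logarithms are natural, and $H$ is measured accordingly. For statements
about running time we assume that the probabilities in $\mu$ are rational.

\begin{problem}[Reconstruction]\label{prob:rec}
How small can $N(A,D)$ be if a random table is to be recovered from its
line sums with probability tending to $1$? Can this be done efficiently?
\end{problem}

\begin{problem}[Uniqueness]\label{prob:uni}
How small can $N(A,D)$ be if almost every table is to be the only one with
its line sums?
\end{problem}

\subsection{The threshold}

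Fix $\alpha$ with $0<\alpha\le m/(m+1)$, and put
\[ M_\alpha=\frac{2Hn^m}{\alpha\log n}. \]
Throughout, $n$ is sufficiently large, and implied constants depend only on
$m$, $K$, $\mu$ and $\alpha$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] There is a set $D$ of at most $n^\alpha$ directions,
constructible in time polynomial in $n$, with
\[ N(A,D)\le\bigl(1+O(1/\log\log n)\bigr)M_\alpha, \]
and a randomized polynomial time algorithm that recovers a random table
from its line sums along $D$ with probability at least
$1-\exp(-\frac12\log^2 n)$.
\item[(ii)] Fix $c<1$. Any procedure that asks, possibly adaptively, for at
most $cM_\alpha$ line sums in at most $n^\alpha$ directions recovers a
random table with probability $o(1)$. For $\alpha=m/(m+1)$ this holds
without any restriction on the number of directions.
\end{enumerate}
\end{theorem}

Thus the answer to Problem \ref{prob:rec} is
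\[ \Bigl(\frac{2(m+1)}{m}+o(1)\Bigr)\frac{Hn^m}{\log n}, \]
with constant $3$ in the plane and $8/3$ in space. Problem \ref{prob:uni}
is answered in Corollary \ref{cor:unique}.

\subsection{Example}

The following heuristic is not used in the proofs, but they follow its
outline. Take $m=2$ and uniformly random bits. A sum of $\ell$ bits carries
about $\frac12\log_2\ell$ bits of information. The directions with entries
up to $h$ supply about $h^3n$ lines, with about $n/h$ points each. To have
nearly $n^2$ lines we need $h\approx n^{1/3}$. A line sum then carries
$\frac13\log_2n$ bits, which explains the constant $3$.

Now suppose that the table is known below a parabola, and let $p$ be a
point on the parabola. A line through $p$ with $\ell$ unknown points is an
observation of $f(p)$ with signal-to-noise ratio of order $1/\ell$. Nearly
tangent lines have few unknown points, and the sum of $1/\ell$ over the
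lines through $p$ diverges logarithmically. If there are $rn^2$ lines in
all, each factor $e$ in the angle with the tangent contributes $r$ to this
sum, and the angles range over a factor $n^{2/3}$.

We use the large angles first, to estimate all points near $p$, and then
pass to smaller angles. Let $s$ be the signal-to-noise ratio reached so
far, and $\mmse(s)$ the corresponding mean squared error. After the current
estimates are subtracted, the next factor $e$ adds $r/\mmse(s)$ to $s$. So
$s$ becomes infinite as soon as
\[ \tfrac23\,r\log n>\int_0^\infty\mmse(s)\,ds=2\log2, \]
that is, $r>3/\log_2n$. Then $f(p)$ is known and the parabola can advance.
The gap in this reasoning is that it treats the errors at different points
as independent.

\section{The lower bound}\label{sec:lower}

Call a line \emph{long} if it has at least $\ell_0=n^\alpha\log^3n$ points
in $A$.

\begin{lemma}\label{lem:long}
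Any $n^\alpha$ directions together have at most $n^m/\log^3n$ long lines.
For $\alpha=m/(m+1)$, there are at most this many long lines altogether.
\end{lemma}
\begin{proof}
One direction has at most $n^m/\ell_0$ long lines. A direction with a long
line satisfies $\|d\|_\infty\le n/(\ell_0-1)$. The number of such
directions is at most $n^{m(1-\alpha)}$, which equals $n^\alpha$ when
$\alpha=m/(m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We may assume that the procedure is deterministic and never repeats a
question. Fix $c'$ with $c<c'<1$. Call a table \emph{regular} if its
probability is at most $\exp(-c'Hn^m)$ and, for every $\ell$, the sum over
every line with $\ell$ points in $A$ is within $\sqrt\ell\log n$ of its
expectation. At most $n^{2m}$ lines have two or more points in $A$. By the
law of large numbers and Hoeffding's inequality, a random table is regular
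with probability $1-o(1)$.

Consider the tree of all runs of the procedure on regular tables. A
question about a line with $\ell$ points has at most $2\sqrt\ell\log n+1$
answers in this tree. By Lemma \ref{lem:long}, the logarithms of these
numbers, summed along any branch, come to at most
\[ cM_\alpha\Bigl(\frac\alpha2\log n+O(\log\log n)\Bigr)
+O\Bigl(\frac{n^m}{\log^2n}\Bigr)=(c+o(1))Hn^m. \]
A walk from the root that picks each child uniformly therefore reaches any
given leaf with probability at least $\exp(-(c+o(1))Hn^m)$. So there are at
most $\exp((c+o(1))Hn^m)$ leaves. Each leaf accounts for at most one
correctly recovered table, and hence the regular tables that are recovered
have total probability $o(1)$.
\end{proof}

\section{The directions}\label{sec:dir}

The proof of Theorem \ref{thm:main}(i) occupies Sections
\ref{sec:dir}--\ref{sec:exact}. The algorithm will estimate a colour in $J$
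small steps and then make the estimate exact in two further steps. Put
\[ \eps=\frac1{\log\log n},\quad \gamma=\eps^2,\quad \delta=\eps^5,\quad
\Delta=\delta^{16},\quad
J=\Bigl\lceil\frac{2H+\eps}{\Delta}\Bigr\rceil,\quad
Q=\Bigl\lceil\frac J\eps\Bigr\rceil. \]
For every fixed $C$ we have $\eps^{-C}=o(\log n)$ and
$\exp(\eps^{-C})\le n^\gamma$. In particular, $n^\gamma$ exceeds every
fixed power of $\log n$.

Let $L=n^{1-\alpha+\eps}$. Define scales $R_0>R_1>\cdots>R_{J+2}$ by
\[ R_0=\eps n,\qquad R_J=Ln^{3\gamma},\qquad R_{J+1}=Ln^{2\gamma},\qquad
R_{J+2}=Ln^{\gamma}, \]
with $R_0,\ldots,R_J$ in geometric progression. Then
\begin{equation}\label{eq:ratio}
\log(R_{j-1}/R_j)=(\alpha-O(\eps))\frac{\log n}{J}\qquad(1\le j\le J).
\end{equation}

Put $b=\lceil n^{1/(m+1)}\rceil$ and $\kappa=\eps b^{m-2}/n$. For
$v\in\Z^m$ let
\[ x(v)=v_1,\qquad y(v)=v_2+bv_3+\cdots+b^{m-2}v_m,\qquad
\Phi(v)=y(v)/\kappa-x(v)^2. \]
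In the plane, $x$ and $y$ are the two coordinates and the level sets of
$\Phi$ are parabolas.

\begin{definition}
The \emph{position} of a direction $d$ with $x(d)>0$ is
$u(d)=y(d)/(2\kappa x(d))$.
\end{definition}

The position is the value of $x$ at which $d$ is tangent to the level sets
of $\Phi$. Directions with different positions are not parallel.

We use three families of directions $d_{r,k}$, where $r\in\{0,1,2\}$ and
$k$ runs over the integers with $-R_0\le kL\le n+R_0$. Their first
coordinates will typically be close to
\[ h_0=(1+C_0\eps)\frac{2HL}{\alpha\log n},\qquad
h_1=h_2=\frac{\eps L}{\log n}, \]
where $C_0$ is a constant fixed in Lemma \ref{lem:weights}.

These first coordinates are also subject to congruences. Let $P_{j,i}$, for
$1\le j\le J$ and $i\in\Z/Q\Z$, be the first $JQ$ primes above
$\Delta^{-2}$. Put $\ell=\lceil n^{4\gamma}\rceil$, and let $P_{J+1}$ and
$P_{J+2}$ be distinct primes between $10\ell^3$ and $40\ell^3$. Each
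$P_{j,i}$ is at most a fixed power of $1/\eps$, so the product $\Pi$ of all
these primes is at most $n^{26\gamma}$. Write
$\bar k\in\{0,\ldots,\ell-1\}$ for the residue of $k$ modulo $\ell$. The
conditions on $a=x(d_{r,k})$ are as follows.
\begin{itemize}
\item For $r=0$: $a\equiv1\pmod{P_{j,i}}$ if $kL/R_{j-1}$ is within
distance $2$ of $i+Q\Z$, and $a\equiv0\pmod{P_{j,i}}$ otherwise. Moreover
$a\equiv0\pmod{P_{J+1}P_{J+2}}$.
\item For $r=1$: $a\equiv1+4\ell\bar k\pmod{P_{J+1}}$ and
$a\equiv0\pmod{P_{J+2}}$.
\item For $r=2$: $a\equiv1+4\ell\bar k\pmod{P_{J+2}}$.
\end{itemize}

\begin{lemma}\label{lem:directions}
There are directions $d_{r,k}$ that satisfy these congruences and
\[ x(d_{r,k})\ge h_r,\qquad kL\le u(d_{r,k})<(k+1)L,\qquad
\|d_{r,k}\|_1\le(1+O(\eps))\,x(d_{r,k}), \]
such that the set $D$ of all of them has $|D|\le n^\alpha$ and
$N(A,D)\le(1+O(\eps))M_\alpha$.
\end{lemma}
\begin{proof}
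Put $\beta=2\kappa n^{1/(m+1)+\eps}$. Then $\beta\le2\kappa L$, and $\beta$
is of order $\eps n^{-2/(m+1)+\eps}$. The intervals
$I_k=[2\kappa kL,\,2\kappa kL+\beta)$ are disjoint and lie in an interval
of length $O(b^{m-2})$. Lemma \ref{lem:farey}(a) gives coprime integers
$a,c$ such that $a$ satisfies the congruences, $c/a\in I_k$ and
$h_r\le a\le h_r+2\Pi^2F(I_k)$. Here $F(I_k)$ is defined in the Appendix.
Write $c=c_2+bc_3+\cdots+b^{m-2}c_m$ with $0\le c_i<b$ for $i<m$, and let
$d_{r,k}=(a,c_2,\ldots,c_m)$.

This vector is primitive and has the required position. We have
$b\le\eps h_r$ and $|c_m|\le|c|/b^{m-2}+1\le4\eps a+1$, which gives the
bound on $\|d_{r,k}\|_1$.

There are $(1+O(\eps))n/L$ values of $k$, so $|D|\le n^\alpha$. By Lemma
\ref{lem:farey}(b),
\[ \Pi^2\sum_kF(I_k)=O\bigl(\Pi^2b^{m-2}\beta^{-3/2}\bigr)
=O\bigl(n^{52\gamma}\eps^{-3/2}n^{1-3\eps/2}\bigr)=O(n^{1-\eps}). \]
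Now \eqref{eq:lines} gives
\[ N(A,D)\le(1+O(\eps))\,n^{m-1}
\Bigl(\frac nL(h_0+h_1+h_2)+O(n^{1-\eps})\Bigr)=(1+O(\eps))M_\alpha.
\qedhere \]
\end{proof}

All the integers in this construction are bounded by a fixed power of $n$,
so $D$ can be found by search in polynomial time.

\section{The front}\label{sec:front}

The algorithm visits the points of $A$ in order of increasing $\Phi$, with
ties broken arbitrarily. When it reaches $p$, it has determined the colours
at all $q\in A$ with $\Phi(q)<\Phi(p)$.

Fix $p\in A$ and put $x_0=x(p)$. Everything that we define from here on may
depend on $x_0$, but depends on $p$ in no other way. Put
\[ \eta(v)=y(v)/\kappa-2x_0x(v),\qquad z(d)=u(d)-x_0. \]
Then $\eta$ is linear, $\eta(d)=2z(d)x(d)$, and
$\Phi(p+v)-\Phi(p)=\eta(v)-x(v)^2$. Define
\[ B(R)=\{v\in\Z^m: |x(v)|\le R,\ |\eta(v)|\le R^2\}, \]
and, when $z(d)\ne0$,
\[ \Lambda(d)=\{\lambda\in\Z:-\eps\le\lambda x(d)/z(d)\le2+3\eps\}. \]
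The interval $\Lambda(d)$ contains $0$ and at most $(2+4\eps)|z(d)|/x(d)$
other integers. The next lemma shows that it covers the unknown part of
every line in direction $d$ that passes close to $p$.

\begin{lemma}\label{lem:segment}
If $|z(d)|\ge R/\eps$, $v\in B(R)$ and $\lambda\notin\Lambda(d)$, then
$\Phi(p+v+\lambda d)<\Phi(p)$.
\end{lemma}
\begin{proof}
Write $z=z(d)$ and $s=\lambda x(d)/z$. Then
\[ \Phi(p+v+\lambda d)-\Phi(p)=\eta(v)+2sz^2-(x(v)+sz)^2
\le z^2(\eps^2+2s+2\eps|s|-s^2). \]
The last factor is negative for $s<-\eps$ and for $s>2+3\eps$.
\end{proof}

We now assign directions to the steps. For $j\le J$, let $P_j$ be the prime
$P_{j,i}$ with $i\equiv\lfloor x_0/R_{j-1}\rfloor\pmod Q$. Together with
$P_{J+1}$ and $P_{J+2}$, this gives distinct primes $P_1,\ldots,P_{J+2}$.

\begin{definition}
Let $1\le j\le J+2$ and $r=\max(0,j-J)$. The set $D_j$ consists of the
directions $d=d_{r,k}$ such that
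\[ R_j/\eps\le|z(d)|\le\Delta R_{j-1}\qquad\mbox{and}\qquad
P_l\mid x(d)\mbox{ for all }l>j. \]
For $d\in D_j$ put $w'_d=h_r/((2+4\eps)|z(d)|)$. Put $W_j=\Delta$ for
$j\le J$, and $W_j=\eps^3/2$ for $j>J$.
\end{definition}

\begin{lemma}\label{lem:weights}
If $C_0$ is large enough, then $\sum_{d\in D_j}w'_d\ge W_j$ for all $j$.
For $j\le J$, no $d\in D_j$ has $x(d)$ divisible by $P_j$.
\end{lemma}
\begin{proof}
For $j\le J$ and $d_{0,k}\in D_j$ we have $|kL-x_0|\le R_{j-1}$. Hence
$x(d_{0,k})\equiv1\pmod{P_j}$, which proves the second claim.

Put $\Theta=\log(R_{j-1}/R_j)$. In the relevant range each family has one
position in every interval $[kL,(k+1)L)$, and $R_j\ge L$. So if we ignore
the divisibility condition, the sum of $1/|z(d)|$ is
\[ \frac2L\bigl(\Theta-O(\log(1/\eps))\bigr). \]
For $j>J$ the divisibility condition holds automatically and
$\Theta=\gamma\log n$. This gives $\sum w'_d=(1+o(1))\eps^3\ge W_j$.

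For $j\le J$ we must discard, for each $l$ with $j<l\le J$, the directions
with $P_l\nmid x(d)$. Their positions lie in a sequence of intervals of
length at most $5R_{l-1}$ that repeats with period $QR_{l-1}$. Each
interval contains $O(R_{l-1}/L)$ positions, and
$|z(d)|\ge R_j\ge R_{l-1}$. On either side of $x_0$, the first two
intervals that meet the range contribute $O(1/L)$ to the sum of $1/|z(d)|$.
The others contribute $O(\Theta/(QL))$, by comparison with an integral.
Summed over $l$, the loss is $O((J+\eps\Theta)/L)=O(\eps\Theta/L)$. By
\eqref{eq:ratio},
\[ \sum_{d\in D_j}w'_d\ge(1-O(\eps))\frac{h_0\Theta}{L}
=(1-O(\eps))(1+C_0\eps)\frac{2H}{J}, \]
where the implied constants do not depend on $C_0$. As $J\Delta\le2H+2\eps$,
this is at least $\Delta$ when $C_0$ is large.
\end{proof}

Scale the numbers $w'_d$ down by a common factor to obtain weights $w_d$
with $\sum_{d\in D_j}w_d=W_j$. Since $x(d)\ge h_r$, we have
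\begin{equation}\label{eq:weight}
w_d\,(|\Lambda(d)|-1)\le1.
\end{equation}

\begin{definition}
The \emph{star} $\psi_j:\Z^m\to\R$ has the value $w_d$ at $\lambda d$, for
$d\in D_j$ and $\lambda\in\Lambda(d)\setminus\{0\}$, and is zero elsewhere.
\end{definition}

The points $\lambda d$ are distinct because the directions are not
parallel.

\begin{lemma}\label{lem:star}
We have $\|\psi_j\|_2^2\le W_j$. Every $v$ in the support of $\psi_j$
satisfies $v\in B(3\Delta R_{j-1})$ and $\|v\|_1\le n$. For $j>J$ we have
$\psi_j\le n^{-\gamma}$, and the values of $x$ on the support are distinct
modulo $P_j$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:weight}. For $v=\lambda d$ in the
support we have $|x(v)|\le3|z(d)|$, $|\eta(v)|\le6z(d)^2$ and
$\|v\|_1\le2|x(v)|$. This gives the second claim.

Let $j>J$. Then $w_d\le h_1/R_j\le n^{-\gamma}$ and
$|\lambda|\le3R_J/h_1\le\ell$. The indices $k$ that occur in $D_j$ lie
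among $\ell$ consecutive integers. Suppose that
$\lambda(1+4\ell\bar k)\equiv\lambda'(1+4\ell\bar k')\pmod{P_j}$. Both
sides have absolute value at most $4\ell^3$, so they are equal. Reduction
modulo $4\ell$ gives $\lambda=\lambda'$, and then $k=k'$.
\end{proof}

\section{Flattening a star}\label{sec:flat}

We will need the variance of a weighted sum of estimation errors over a
star. These errors are correlated. Their spectrum could be concentrated at
frequencies where many lines of the star resonate, and the variance would
then be far too large. In this section we remove those frequencies at a
small cost.

Fix $j\le J$ and write $P=P_j$ and $\psi=\psi_j$. A \emph{class} is a set
of points on which $x$ has a given residue modulo $P$. The class containing
$0$ is the \emph{zero class}. For $\phi\in\ell^2(\Z^m)$ and
$t\in\T^m=\R^m/\Z^m$, let $\hat\phi(t)=\sum_v\phi(v)e^{2\pi i v\cdot t}$.
Write $\phi_c$ for the restriction of $\phi$ to the class $c$, and define
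$G_\phi\ge0$ by
\[ G_\phi(t)^2=\sum_c|\hat\phi_c(t)|^2
=\frac1P\sum_{k=0}^{P-1}\bigl|\hat\phi(t+ke_1/P)\bigr|^2 . \]

\begin{lemma}\label{lem:variance}
Let $(e(v))_{v\in\Z^m}$ be a stationary real random field with
$\E\,e(0)^2\le\rho$, whose restrictions to the classes are independent. If
$\phi$ is real and finitely supported, and $G_\phi\le\sqrt\Delta$
everywhere, then $\Var\bigl(\sum_v\phi(v)e(v)\bigr)\le\Delta\rho$.
\end{lemma}
\begin{proof}
Let $\nu$ be the spectral measure of the centred field. Its mass is at most
$\rho$. By independence, the variance is
$\sum_c\int|\hat\phi_c|^2\,d\nu=\int G_\phi^2\,d\nu$.
\end{proof}

The star need not satisfy the hypothesis of this lemma, but it nearly does.

\begin{lemma}\label{lem:nearlyflat}
We have $\|(G_\psi-\sqrt\Delta)_+\|_2\le5\Delta^{3/4}$. The restriction
$\psi_0$ of $\psi$ to the zero class satisfies
$\|\psi_0\|_2\le\Delta^{3/2}$.
\end{lemma}
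\begin{proof}
Let $\psi^d$ be the part of $\psi$ on the multiples of $d$. Since
$P\nmid x(d)$, the point $\lambda d$ lies in the zero class only if
$P\mid\lambda$. By \eqref{eq:weight} this happens for at most $1/(Pw_d)$
non-zero $\lambda\in\Lambda(d)$. Hence
$\|\psi_0\|_2^2\le\Delta/P\le\Delta^3$.

Regard $t$ as uniformly distributed on $\T^m$. The variables $d\cdot t$,
for $d\in D_j$, are uniform on $\R/\Z$ and pairwise independent. The
function $\hat\psi^d$ depends only on $d\cdot t$ and has mean zero. It
satisfies $\|\hat\psi^d\|_2^2\le w_d$ and
$|\hat\psi^d(t)|\le w_d/\|d\cdot t\|$, where $\|\cdot\|$ denotes the
distance to the nearest integer. Write $\hat\psi^d=g_d+r_d$, where $g_d$ is
the restriction to the set $\|d\cdot t\|\le w_d/\sqrt\Delta$. By
Cauchy--Schwarz and by integration, respectively,
\[ \|g_d\|_1\le\sqrt2\,w_d\Delta^{-1/4},\qquad
\|r_d\|_2^2\le2w_d\sqrt\Delta. \]
Also $|\int r_d|=|\int g_d|\le\|g_d\|_1$. Pairwise independence and
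$\sum w_d=\Delta$ now give
\[ \Bigl\|\sum_dr_d\Bigr\|_2^2\le4\Delta^{3/2},\qquad
\int\sum_{d\ne d'}|g_d||g_{d'}|\le2\Delta^{3/2}. \]
Therefore $|\hat\psi|\le(\sum_d|\hat\psi^d|^2)^{1/2}+E$ pointwise, where
$E\ge0$ and $\|E\|_2\le(2+\sqrt2)\Delta^{3/4}$. Taking the quadratic mean
over the shifts $ke_1/P$, we obtain
\[ G_\psi\le\sqrt V+E',\qquad\mbox{where}\quad
V=\sum_dG_{\psi^d}^2\quad\mbox{and}\quad\|E'\|_2=\|E\|_2. \]

The mean of $V$ is $V_0=\|\psi\|_2^2\le\Delta$. Its other non-zero Fourier
coefficients lie at points $\lambda d$ with $P\mid\lambda$ and
$0<|\lambda|\le1/w_d$, and such a coefficient is at most $w_d$. So
\[ \|V-V_0\|_2^2\le\sum_d\frac{2}{Pw_d}\,w_d^2=\frac{2\Delta}P. \]
As $(\sqrt V-\sqrt\Delta)_+\le|V-V_0|/\sqrt\Delta$, this function has norm
at most $\sqrt{2/P}\le\sqrt2\,\Delta$. Adding $\|E'\|_2$ gives the result.
\end{proof}

\begin{lemma}\label{lem:filter}
There is a function $\phi_j:\Z^m\to\R$ with
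$G_{\phi_j}\le\sqrt\Delta$ and $\|\phi_j-\psi_j\|_2=O(\Delta^{3/4})$, such
that every $v$ in its support satisfies
\[ v\in B(R_{j-1}/2),\qquad\|v\|_1\le n^{O(1)},\qquad P_j\nmid x(v),\qquad
P_l\mid x(v)\mbox{ for all }l>j. \]
\end{lemma}
\begin{proof}
Define $\chi\in\ell^2(\Z^m)$ by
$\hat\chi=\hat\psi\cdot\min(1,\sqrt\Delta/G_\psi)$. The function $G_\psi$
is even and has period $e_1/P$. So $\chi$ is real,
$G_\chi\le\sqrt\Delta$, and
$\|\chi-\psi\|_2=\|(G_\psi-\sqrt\Delta)_+\|_2\le5\Delta^{3/4}$.

Let $\tri(s)=\max(0,1-|s|)$ and $R=R_{j-1}$. Put
\[ \omega(v)=\tri\Bigl(\frac{2x(v)}R\Bigr)
\tri\Bigl(\frac{4\eta(v)}{R^2}\Bigr)
\prod_{i=3}^m\tri\Bigl(\frac{v_i}{n^2}\Bigr) \]
if $P_{j+1}\cdots P_{J+2}$ divides $x(v)$, and $\omega(v)=0$ otherwise. The
support of $\omega$ lies in $B(R/2)$ and has radius $n^{O(1)}$. The
function $\omega$ is positive definite, being a product of positive
definite functions and the indicator of a subgroup. Hence $\hat\omega\ge0$
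and $\int\hat\omega=\omega(0)=1$. By Minkowski's inequality,
$G_{\omega\chi}\le G_\chi*\hat\omega\le\sqrt\Delta$.

By Lemma \ref{lem:star} and the definition of $D_j$, we have
$\omega=1-O(\Delta)$ on the support of $\psi$. So
\[ \|\omega\chi-\psi\|_2\le\|\chi-\psi\|_2+\|(1-\omega)\psi\|_2
=O(\Delta^{3/4}). \]
Finally, obtain $\phi_j$ from $\omega\chi$ by setting it to zero on the
zero class. This does not increase $G$, and it increases the distance to
$\psi$ by at most $\|\psi_0\|_2$.
\end{proof}

\section{Estimating a colour}\label{sec:est}

Extend the random table to all of $\Z^m$ with independent colours of
distribution $\mu$. Attach to each point $q$ independent uniform signs
$\xi_1(q),\ldots,\xi_J(q)$. The colour and the signs together are the
\emph{data} at $q$. The algorithm generates the signs and the colours
outside $A$ itself. Put
\begin{equation}\label{eq:S}
S_j(q)=\sum_{d\in D_j}w_d\sum_{\lambda\in\Lambda(d)}f(q+\lambda d)
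=W_jf(q)+\sum_v\psi_j(v)f(q+v).
\end{equation}
We will define estimates $f_j(q)$ of $f(q)$ by the same formula at every
$q\in\Z^m$, so that they form stationary fields. In Section
\ref{sec:exact} we check that the algorithm can evaluate them near $p$.

Let $X$ have distribution $\mu$, and let $\mathcal N$ be an independent
standard normal variable. For $s\ge0$ put
\[ g_s(u)=\frac{\sum_{c\in K}\mu(c)\,c\,e^{cu-sc^2/2}}
{\sum_{c\in K}\mu(c)\,e^{cu-sc^2/2}},\qquad
\mmse(s)=\E\bigl(X-g_s(sX+\sqrt s\,\mathcal N)\bigr)^2. \]
Thus $g_s(sX+\sqrt s\,\mathcal N)$ is the conditional expectation of $X$
given $sX+\sqrt s\,\mathcal N$. Starting from $s_0=0$, define
\[ \rho_j=\mmse(s_{j-1})+\delta,\qquad s_j=s_{j-1}+\Delta/\rho_j
\qquad(1\le j\le J). \]
Since $J\Delta=O(1)$, we have $s_j=O(1/\delta)$.

Let $\cl(u)$ be the point of $[-\Delta^{1/4},\Delta^{1/4}]$ nearest to $u$.
Put $U_0=0$ and $f_0=\E X$. For $1\le j\le J$ define
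\begin{align*}
T_j(q)&=S_j(q)-\sum_v\phi_j(v)f_{j-1}(q+v)-c_j,\\
Y_j(q)&=\cl(T_j(q))-c'_j+\sigma_j\xi_j(q),\\
U_j(q)&=U_{j-1}(q)+Y_j(q)/\rho_j,\\
f_j(q)&=g_{s_j}(U_j(q)).
\end{align*}
The constant $c_j$ is chosen so that $T_j(q)-\Delta f(q)$ has mean zero. To
specify the other two constants, write
\[ T_j(0)=\Delta f(0)+Z_j+Z'_j, \]
where $Z'_j$ is the sum of $\psi_j(v)(f(v)-\E X)$ over the zero class
modulo $P_j$. We take
\[ c'_j=\E\cl(Z_j),\qquad\sigma_j^2=\Delta\rho_j-\Var\cl(Z_j). \]
The proof of Theorem \ref{thm:state} shows that $\sigma_j^2\ge0$.

\begin{lemma}\label{lem:local}
The values $U_j(q)$ and $f_j(q)$, and the variable $Z_j$ when $q=0$, depend
only on the data at points $q'$ with
$x(q')\equiv x(q)\pmod{P_{j+1}\cdots P_{J+2}}$. Moreover, $Z_j$ depends
only on data outside the zero class modulo $P_j$.
\end{lemma}
\begin{proof}
The first claim follows by induction on $j$, because
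$P_{j+1}\cdots P_{J+2}$ divides $x(v)$ on the supports of $\psi_j$ and
$\phi_j$. Up to a constant, $Z_j$ is a linear combination of values $f(v)$
and $f_{j-1}(v)$ with $P_j\nmid x(v)$. By the first claim for $j-1$, each
of these depends only on data in the class of $v$ modulo $P_j$.
\end{proof}

Write $E_j=\E(f(0)-f_j(0))^2$.

\begin{theorem}\label{thm:state}
For $0\le j\le J$ we have $E_j\le\mmse(s_j)+\delta/2$.
\end{theorem}
\begin{proof}
For $j=0$ we have $E_0=\mmse(0)$. Let $j\ge1$, assume the bound for all
smaller indices, and let $1\le i\le j$.

We first bound the variance of $Z_i$. Let $\psi_i^*$ be $\psi_i$ with its
zero class modulo $P_i$ removed. Up to a constant,
\[ Z_i=\sum_v(\psi_i^*-\phi_i)(v)f(v)+\sum_v\phi_i(v)(f-f_{i-1})(v). \]
By Lemmas \ref{lem:nearlyflat} and \ref{lem:filter}, the first sum has
standard deviation $O(\Delta^{3/4})$. By Lemma \ref{lem:local}, we may
apply Lemma \ref{lem:variance} to the second. As $\Delta^{1/4}=\delta^4$,
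\begin{equation}\label{eq:varZ}
\Var Z_i\le\bigl(\sqrt{\Delta E_{i-1}}+O(\Delta^{3/4})\bigr)^2
\le\Delta\bigl(E_{i-1}+O(\delta^4)\bigr)\le\Delta\rho_i.
\end{equation}
The function $\cl$ is $1$-Lipschitz and so does not increase variance.
Hence $\sigma_i^2\ge0$.

Put $\zeta_i=\cl(Z_i)-c'_i+\sigma_i\xi_i(0)$. This variable has mean zero,
variance $\Delta\rho_i$ and absolute value $O(\Delta^{1/4})$. By Lemma
\ref{lem:local}, the variables $f(0),\zeta_1,\ldots,\zeta_{i-1}$ depend
only on data in the zero class modulo $P_i$, while $Z_i$ depends only on
data outside it. None of these involves $\xi_i(0)$. It follows that
$f(0),\zeta_1,\ldots,\zeta_j$ are independent.

Next we compare $Y_i(0)$ with $\Delta f(0)+\zeta_i$. The difference
$\cl(\Delta f(0)+Z_i)-\cl(Z_i)-\Delta f(0)$ is always $O(\Delta)$, and it
vanishes unless $|Z_i|>\Delta^{1/4}/2$. By \eqref{eq:varZ} and Chebyshev's
inequality, that event has probability $O(\Delta^{1/2})$. Also
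$\|Z'_i\|_2=O(\Delta^{3/2})$ by Lemma \ref{lem:nearlyflat}. Therefore
\begin{equation}\label{eq:err}
\|Y_i(0)-\Delta f(0)-\zeta_i\|_2=O(\Delta^{5/4}).
\end{equation}
Dividing by $\rho_i\ge\delta$ and summing, we get
\[ \Bigl\|U_j(0)-s_jf(0)-\sum_{i\le j}\zeta_i/\rho_i\Bigr\|_2
=O(J\Delta^{5/4}/\delta)=O(\delta^3). \]

The sum $\sum_{i\le j}\zeta_i/\rho_i$ has variance $s_j$, and
\[ \sum_{i\le j}\E|\zeta_i/\rho_i|^3=O(\Delta^{1/4}/\delta)\,s_j
=O(\delta^2). \]
The derivatives of $g_s$ are cumulants of probability distributions on $K$.
So for $c\in K$, the first three derivatives of $u\mapsto(c-g_s(u))^2$ are
bounded uniformly in $s$. Condition on $f(0)$ and apply Lindeberg's
estimate \eqref{eq:lindeberg}. This gives $E_j=\mmse(s_j)+O(\delta^2)$,
which completes the induction.
\end{proof}

The entropy now enters.

\begin{corollary}\label{cor:small}
We have $E_J\le\delta$.
\end{corollary}
\begin{proof}
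The function $\mmse$ is non-increasing and $s_j-s_{j-1}\le\Delta/\delta$.
Comparing a Riemann sum with its integral and using \eqref{eq:immse}, we
find
\[ 2H+\eps\le J\Delta=\sum_{j=1}^J\rho_j(s_j-s_{j-1})
\le\int_0^{s_J}\mmse(s)\,ds+O(\Delta/\delta)+\delta s_J
\le2H+O(\delta^{15})+\delta s_J. \]
Hence $s_J\ge\eps/(2\delta)=\eps^{-4}/2$. By \eqref{eq:decay} we have
$\mmse(s_J)\le\delta/2$, and Theorem \ref{thm:state} gives the result.
\end{proof}

\section{Exact reconstruction}\label{sec:exact}

A small mean squared error is not yet enough, since a single wrong colour
could spoil later steps. The two remaining families of directions remove
the errors. For $j=J+1$ and $j=J+2$, let $f_j(q)$ be the colour nearest to
\begin{equation}\label{eq:clean}
\frac1{W_j}\Bigl(S_j(q)-\sum_v\psi_j(v)f_{j-1}(q+v)-c_j\Bigr),
\end{equation}
with ties broken downwards, where
$c_j=\E\sum_v\psi_j(v)(f-f_{j-1})(v)$. As in Lemma \ref{lem:local}, the
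value $f_{J+1}(q)$ depends only on data in the class of $q$ modulo
$P_{J+2}$.

\begin{lemma}\label{lem:exact}
The probability that $f_{J+2}(q)\ne f(q)$ is at most $\exp(-\log^2n)$.
\end{lemma}
\begin{proof}
Let $j>J$ and $W=W_j=\eps^3/2$. By \eqref{eq:S}, the expression
\eqref{eq:clean} equals $f(q)+Z/W$, where $Z$ is the centred version of
$\sum_v\psi_j(v)(f-f_{j-1})(q+v)$. By Lemma \ref{lem:star}, the points
$q+v$ in this sum lie in distinct classes modulo $P_j$. So the terms are
independent. Each is $O(n^{-\gamma})$, and their variances sum to at most
$WE_{j-1}$. Bernstein's inequality \eqref{eq:bernstein} gives a constant
$c>0$ such that
\[ \Pr\bigl(f_j(q)\ne f(q)\bigr)\le\Pr\bigl(|Z|\ge W/4\bigr)
\le2\exp\bigl(-cW\min(1/E_{j-1},\,n^\gamma)\bigr). \]
For $j=J+1$, Corollary \ref{cor:small} bounds this by
$2\exp(-\frac c2(\log\log n)^2)$. Thus $1/E_{J+1}$ exceeds every fixed
power of $\log n$, as does $n^\gamma$. The case $j=J+2$ gives the result.
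\end{proof}

\begin{lemma}\label{lem:compute}
The value $f_{J+2}(p)$, formed with $x_0=x(p)$, can be computed in
$n^{O(1)}$ operations from the line sums along $D$, the colours at the
points $q\in A$ with $\Phi(q)<\Phi(p)$, and the data generated by the
algorithm.
\end{lemma}
\begin{proof}
Let $q\in p+B(R_j)$ and $d\in D_j$. To find
$\sum_{\lambda\in\Lambda(d)}f(q+\lambda d)$, start from the sum over the
points of $A$ on the line $q+\Z d$. Subtract the colours at the points
$q+\lambda d\in A$ with $\lambda\notin\Lambda(d)$, which are available by
Lemma \ref{lem:segment}. Then add the generated colours at the points
$q+\lambda d\notin A$ with $\lambda\in\Lambda(d)$. So $S_j$ can be computed
on $p+B(R_j)$.

The supports of $\phi_j$ and $\psi_j$ lie in $B(R_{j-1}/2)$, and
$B(R_j)+B(R_{j-1}/2)\subset B(R_{j-1})$. By induction, the fields of step
$j$ can be computed on $p+B(R_j)$. There are $J+2\le n$ steps, and each
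support has radius $n^{O(1)}$. Hence only values within distance $n^{O(1)}$
of $p$ are needed, and we compute these one step at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $D$ from Lemma \ref{lem:directions}. Visit the points $p\in A$ in
order of increasing $\Phi$. At each point, carry out the computation of
Lemma \ref{lem:compute} with the colours found so far, and assign the
result to $p$. If a mistake is ever made, then at the first mistake all
earlier colours are correct, and so $f_{J+2}(p)\ne f(p)$. By Lemma
\ref{lem:exact}, the probability that this holds for some $p$ is at most
$n^m\exp(-\log^2n)$.

It remains to obtain the real constants, which depend on $x_0$ but not on
the table. The numbers $c_j$, $c'_j$ and $\sigma_j$ are given by first and
second moments of polynomially bounded functions of polynomially many
independent colours and signs. We estimate them by simulation, for
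$j=1,2,\ldots$ in turn, each time using the values already fixed. By
Hoeffding's inequality, polynomially many samples give each of them to
within $1/n$, except with probability $\exp(-\log^2n)$. The filter $\phi_j$
is defined by integrals over $\T^m$ of functions with polynomially bounded
Lipschitz constants. It can therefore be computed in polynomial time with
$\ell^1$-error at most $1/n$, subject to the same support conditions. All
other numbers come from elementary functions and one-dimensional Gaussian
integrals.

We use the same finite precision routine at every point $q$. The computed
fields are then still stationary and still satisfy Lemma \ref{lem:local},
so the proofs apply to them directly. The approximations change the error
terms in \eqref{eq:varZ} and \eqref{eq:err} by $O(1/n)$, which those bounds
absorb. They move \eqref{eq:clean} by $o(1)$, and the proof of Lemma
\ref{lem:exact} left a margin of $1/4$. There are $O(nJ)$ simulated
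constants, so the total probability of failure is at most
$\exp(-\frac12\log^2n)$.
\end{proof}

\section{Uniqueness and additivity}\label{sec:unique}

Let $|K|\ge2$. We call a table \emph{unique} for $D$ if no other table with
colours in $K$ has the same line sums along $D$. Put
\[ M^*=\frac{2(m+1)}{m}\cdot\frac{n^m\log|K|}{\log n}. \]

\begin{corollary}\label{cor:unique}
There are sets $D$ with $N(A,D)\le(1+o(1))M^*$ for which all but a fraction
$2\exp(-\frac12\log^2n)$ of the tables are unique. If $N(A,D)\le cM^*$ for
a fixed $c<1$, then only a fraction $o(1)$ of the tables are unique.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with $\mu$ uniform and $\alpha=m/(m+1)$. Fix
the random choices of the algorithm so that it fails on at most a fraction
$\exp(-\frac12\log^2n)$ of the tables. Among tables with equal line sums it
recovers at most one, so it fails on at least half of the tables that are
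not unique. For the second claim, apply part (ii) to a procedure that
returns any table with the given line sums.
\end{proof}

Now let $K=\{0,1\}$. A table is \emph{additive} for $D$ if real weights can
be put on the lines so that the total weight of the lines through $q$ is
positive when $f(q)=1$ and negative when $f(q)=0$. These are exactly the
tables that remain unique when all values in $[0,1]$ are allowed
\cite{FSSV,AHK}. In other words, they are the tables that the linear
programming relaxation determines. Their relation to the unique tables is
studied in \cite{FishburnShepp,BDP2}.

\begin{corollary}\label{cor:additive}
For the sets $D$ in the first part of Corollary \ref{cor:unique}, only a
fraction $2^{-(1-o(1))n^m}$ of the unique binary tables are additive. For
any $D$, if a fixed positive fraction of all binary tables is additive,
then $N(A,D)\ge(\frac12-o(1))n^m$.
\end{corollary}
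\begin{proof}
Write $N=N(A,D)$. Distinct additive tables correspond to distinct regions
of an arrangement of $n^m$ hyperplanes through the origin of $\R^N$. By
Schl\"afli's bound \cite{Cover}, there are at most
$2\sum_{i<N}\binom{n^m-1}{i}$ regions. This is $2^{o(n^m)}$ if $N=o(n^m)$,
and it is $o(2^{n^m})$ if $N\le cn^m$ for a fixed $c<\frac12$.
\end{proof}

\section{Conclusions}

Theorem \ref{thm:main} measures what is gained by knowing the colours of a
typical table. Compared with linear algebra, the number of line sums drops
by a factor of $\frac{\alpha}{2H}\log n$ when $n^\alpha$ directions are
allowed, and nothing more is gained beyond $\alpha=m/(m+1)$. To first
order, neither adaptive measurement nor unlimited computation improves on
complete projections and a polynomial time algorithm. Corollary
\ref{cor:unique} gives the same threshold for uniqueness. Corollary
\ref{cor:additive} shows that almost none of this uniqueness is visible to
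the linear programming relaxation.

The results are asymptotic, and we have made no attempt to obtain a
practical algorithm. They assume exact line sums and independent colours,
and they use specially constructed directions. We do not know the threshold
for the set of all directions up to a given length. Nor do we know whether
$o(n^2)$ line sums can determine \emph{every} binary table in the plane. In
the language of \cite{StolkBatenburg}, this asks for directions with
$N(A,D)=o(n^2)$ such that $\prod_{d\in D}(d-1)\in\Z[\Z^2]$ has no non-zero
multiple that is supported in $A$ and has coefficients in $\{-1,0,1\}$.

\appendix
\section{Tools from number theory and probability}

\subsection{Fractions in short intervals}

For an interval $I$ of positive length, let $F(I)$ be the least $N$ such
that $I$ contains two distinct fractions with denominators at most $N$. We
use two standard facts about consecutive fractions $c_1/a_1<c_2/a_2$ in the
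Farey sequence of order $N$: they satisfy $a_1c_2-a_2c_1=1$ and
$a_1+a_2>N$.

\begin{lemma}\label{lem:farey}
\begin{enumerate}
\item[(a)] For integers $r$ and $\Pi\ge1$ and a real number $h>0$, there
are coprime integers $a,c$ with $c/a\in I$, $a\equiv r\pmod\Pi$ and
$h\le a\le h+2\Pi^2F(I)$.
\item[(b)] If $I_1,I_2,\ldots$ are disjoint intervals of length $\beta\le1$
inside an interval of length $B\ge1$, then
$\sum_kF(I_k)=O(B\beta^{-3/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The interval contains consecutive fractions $c_1/a_1$ and $c_2/a_2$ of
order $F(I)$. The vectors $v_i=(a_i,c_i)$ form a basis of $\Z^2$, so
$(r,1)=\lambda_1v_1+\lambda_2v_2$ with $\lambda_1,\lambda_2$ coprime.
Choose $\nu_2\equiv\lambda_2\pmod\Pi$ with $1\le\nu_2\le\Pi$. A prime that
divides both $\nu_2$ and $\Pi$ does not divide $\lambda_1$. By the Chinese
Remainder Theorem there is thus a $\nu_1\equiv\lambda_1\pmod\Pi$ that is
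coprime to $\nu_2$, with $0\le\nu_1<\Pi\nu_2$. The vectors
\[ (\nu_1+i\Pi\nu_2)v_1+\nu_2v_2\qquad(i=0,1,2,\ldots) \]
are primitive, are congruent to $(r,1)$ modulo $\Pi$, and have slope in
$I$. Their first coordinates start at no more than $2\Pi^2F(I)$ and
increase in steps of at most $\Pi^2F(I)$.

(b) If $F(I_k)>N\ge1$, then at least half of $I_k$ lies in a single gap of
the Farey sequence of order $N$. If $a$ is the smaller denominator at the
ends of a gap, its length is at most $2/(aN)$. So a gap of length at least
$\beta/2$ has $a\le4/(\beta N)$. Between consecutive integers there are at
most $2a$ gaps with a given $a$, and the gaps of length at least $\beta/2$
therefore have total length at most $16/(\beta N^2)$. It follows that
$O(B/(\beta N)^2)$ of the intervals have $F(I_k)>N$. Now sum over $N\ge0$,
using the trivial bound $B/\beta$ for $N\le\beta^{-1/2}$.
\end{proof}

\subsection{The Gaussian channel}

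The function $\mmse$ of Section \ref{sec:est} is non-increasing. By the
theorem of Guo, Shamai and Verd\'u \cite{GSV}, its integral over $[0,s]$ is
twice the mutual information between $X$ and $\sqrt s\,X+\mathcal N$. That
information is at most $H$, so
\begin{equation}\label{eq:immse}
\int_0^s\mmse(s')\,ds'\le2H.
\end{equation}
Rounding $X+\mathcal N/\sqrt s$ to the nearest colour gives $X$ unless
$|\mathcal N|\ge\sqrt s/2$. Hence
\begin{equation}\label{eq:decay}
\mmse(s)=O(e^{-s/8}).
\end{equation}

\subsection{Sums of independent variables}

Let $\zeta_1,\ldots,\zeta_k$ be independent with mean zero and total
variance $s$. If $g:\R\to\R$ is bounded and $|g'''|\le C$, then
Lindeberg's replacement argument gives
\begin{equation}\label{eq:lindeberg}
\Bigl|\E\,g\Bigl(\sum_i\zeta_i\Bigr)-\E\,g(\sqrt s\,\mathcal N)\Bigr|
\le C\sum_i\E|\zeta_i|^3.
\end{equation}
If $|\zeta_i|\le B$ for all $i$, then Bernstein's inequality states that
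\begin{equation}\label{eq:bernstein}
\Pr\Bigl(\Bigl|\sum_i\zeta_i\Bigr|\ge t\Bigr)
\le2\exp\Bigl(-\frac{t^2}{2s+2Bt/3}\Bigr).
\end{equation}

\begin{thebibliography}{99}

\bibitem{AHK} R. Aharoni, G. T. Herman and A. Kuba. Binary vectors
partially determined by linear equation systems. \emph{Discrete Math.}
171 (1997), 1--16.

\bibitem{Alpers} A. Alpers. A quadratic lower bound for lattice sets not
determined by their X-rays. arXiv:2612.15212, 2026.

\bibitem{AlpersLarman} A. Alpers and D. G. Larman. The smallest sets of
points not determined by their X-rays. \emph{Bull. London Math. Soc.} 47
(2015), 171--176.

\bibitem{BDP} S. Brunetti, P. Dulio and C. Peri. Discrete tomography
determination of bounded lattice sets from four X-rays. \emph{Discrete
Appl. Math.} 161 (2013), 2281--2292.

\bibitem{BDP2} S. Brunetti, P. Dulio and C. Peri. On the non-additive sets
of uniqueness in a finite grid. In \emph{Discrete Geometry for Computer
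Imagery}, Springer, 2013.

\bibitem{CantorMills} D. G. Cantor and W. H. Mills. Determination of a
subset from certain combinatorial properties. \emph{Canad. J. Math.} 18
(1966), 42--48.

\bibitem{CPT} M. Ceko, S. M. C. Pagani and R. Tijdeman. Algorithms for
linear time reconstruction by discrete tomography II. arXiv:2010.07862,
2020.

\bibitem{Cover} T. M. Cover. Geometrical and statistical properties of
systems of linear inequalities with applications in pattern recognition.
\emph{IEEE Trans. Electron. Comput.} 14 (1965), 326--334.

\bibitem{DJM} D. L. Donoho, A. Javanmard and A. Montanari.
Information-theoretically optimal compressed sensing via spatial coupling
and approximate message passing. \emph{IEEE Trans. Inform. Theory} 59
(2013), 7434--7464.

\bibitem{DulioPagani} P. Dulio and S. M. C. Pagani. Binary tomography
reconstructions with few projections. arXiv:1707.05231, 2017.

\bibitem{ErdosRenyi} P. Erd\H{o}s and A. R\'enyi. On two problems of
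information theory. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8
(1963), 229--243.

\bibitem{FSSV} P. Fishburn, P. Schwander, L. Shepp and R. J. Vanderbei. The
discrete Radon transform and its approximate inversion via linear
programming. \emph{Discrete Appl. Math.} 75 (1997), 39--61.

\bibitem{FishburnShepp} P. C. Fishburn and L. A. Shepp. Sets of uniqueness
and additivity in integer lattices. In \cite{HermanKuba}.

\bibitem{GardnerGritzmann} R. J. Gardner and P. Gritzmann. Discrete
tomography: determination of finite sets by X-rays. \emph{Trans. Amer.
Math. Soc.} 349 (1997), 2271--2295.

\bibitem{GGP} R. J. Gardner, P. Gritzmann and D. Prangenberg. On the
computational complexity of reconstructing lattice sets from their X-rays.
\emph{Discrete Math.} 202 (1999), 45--71.

\bibitem{Gouillart} E. Gouillart, F. Krzakala, M. M\'ezard and L.
Zdeborov\'a. Belief propagation reconstruction for discrete tomography.
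\emph{Inverse Problems} 29 (2013), 035003.

\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u. Mutual information and
minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform.
Theory} 51 (2005), 1261--1282.

\bibitem{HKM} M. Hahn-Klimroth and N. M\"uller. Near optimal efficient
decoding from pooled data. arXiv:2108.04342, 2021.

\bibitem{Hajdu} L. Hajdu. Unique reconstruction of bounded sets in discrete
tomography. \emph{Electron. Notes Discrete Math.} 20 (2005), 15--25.

\bibitem{HajduTijdeman} L. Hajdu and R. Tijdeman. Algebraic aspects of
discrete tomography. \emph{J. Reine Angew. Math.} 534 (2001), 119--128.

\bibitem{HermanKuba} G. T. Herman and A. Kuba, editors. \emph{Discrete
Tomography: Foundations, Algorithms, and Applications}. Birkh\"auser, 1999.

\bibitem{Katz} M. B. Katz. \emph{Questions of Uniqueness and Resolution in
Reconstruction from Projections}. Lecture Notes in Biomathematics 26,
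Springer, 1978.

\bibitem{KeevashLim} P. Keevash and J. Lim. Efficient reconfiguration,
polynomial decompositions and approximate counting. arXiv:2611.33120, 2026.

\bibitem{KRU} S. Kudekar, T. Richardson and R. Urbanke. Threshold
saturation via spatial coupling: why convolutional LDPC ensembles perform
so well over the BEC. \emph{IEEE Trans. Inform. Theory} 57 (2011),
803--834.

\bibitem{Lindstrom} B. Lindstr\"om. On a combinatory detection problem I.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 9 (1964), 195--207.

\bibitem{PetraSchnorr} S. Petra and C. Schn\"orr. Average case recovery
analysis of tomographic compressive sensing. arXiv:1208.5894, 2012.

\bibitem{StolkBatenburg} A. Stolk and K. J. Batenburg. An algebraic
framework for discrete tomography: revealing the structure of dependencies.
\emph{SIAM J. Discrete Math.} 24 (2010), 1056--1079.

\bibitem{Tan} N. Tan, P. Pascual Cobo and R. Venkataramanan. Quantitative
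group testing and pooled data in the linear regime with sublinear tests.
arXiv:2408.00385, 2024.

\end{thebibliography}

\end{document}
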